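\documentclass[a4paper, fleqn, 12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\w}{\mathbf{w}}

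\begin{document}
\title{Unitary Discriminants of $\SL_3(q)$ and $\SU_3(q)$\\ from Anticommuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hoyer and Nebe's list of the unitary discriminants of
$\SL_3(q)$ and $\SU_3(q)$, based on one determinant formula for a Hermitian
space with two anticommuting operators. The entry for one family of characters
of $\SL_3(q)$ has to be corrected.
\end{abstract}

\section{Introduction}

For a finite group $G$ let $\Irr^o(G)$ be the set of its non-real irreducible
characters of even degree. Suppose that $\chi\in\Irr^o(G)$ is afforded by a
module $V$ over its character field $L=\Q(\chi)$, and put $K=L\cap\R$. Then $V$
carries an invariant Hermitian form, unique up to a factor in $K^\times$. Since
$\dim V$ is even, the determinant of this form is a well defined class
$\det(\chi)\in K^\times/N_{L/K}(L^\times)$. The \emph{unitary discriminant} of
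$\chi$ is
$$\disc(\chi)=(-1)^{\chi(1)/2}\det(\chi).$$

This invariant is studied by Nebe in \cite{Unitary}. Its orthogonal counterpart
is known for the series $\SL_2(q)$ by \cite{SL2} and for $\SL_3(q)$ and
$\SU_3(q)$ by \cite{Orth}. Hoyer and Nebe \cite{HN} list the unitary
discriminants of the last two series, and theirs is the only proof known to us.
Most of it concerns $\SU_3(q)$ for odd $q$. There the characters are decomposed
over the Borel subgroup and then over two metabelian subgroups. The
discriminants of the constituents are found from fixed algebras of
automorphisms, whose local Schur indices are computed with theorems of Benard
and Yamada.

The present proof needs none of these steps. It rests on Lemma \ref{key}, which
reads off the determinant of a Hermitian space from a self-adjoint operator and
a similitude that anticommutes with it. For $\SU_3(q)$ and odd $q$ we cut $V$
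into three pieces and apply the lemma once to each. On two of them the operators
are a quadratic Gauss sum and a torus element. Apart from dimensions, the lemma
then asks only for the determinant of the torus element, and this is forced by
$G$ being perfect. So no decomposition of the large pieces is required.

One statement of \cite{HN} is false as printed. By \cite[Theorem 3.4]{HN} one
would have $\det(\chi)=1$ for all $\chi\in\Irr^o(\SL_3(q))$ and all odd $q$.
Remark \ref{counter} gives a counterexample for every $q\equiv1\pmod{12}$, and
Theorem \ref{SL3odd} gives the correct value for all these characters. The other
parts of the list, \cite[Theorems 3.5, 5.1 and 6.7]{HN}, are proved as stated in
Theorems \ref{SL3even}, \ref{SU3even} and \ref{SU3odd}. We also include the
group $\SU_3(2)$.

We keep several ideas of \cite{HN}: Harish-Chandra induction from $\GL_2(q)$ in
Section \ref{secSL}, the rank $2$ monomial module in Section \ref{secEven}, and
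the separate treatment of the unipotent fixed space through its Hecke algebra.
Lemma \ref{key} extends the $Q_8$-trick of \cite{Unitary} and its dihedral
version in \cite{HN}. No result of these two papers is assumed. We use the facts
on ordinary characters that are stated below, the absolute value of Gauss sums,
and the basic theory of quaternion algebras over number fields.

\section{Methods}

\subsection{Hermitian forms}

Throughout, $L$ is a non-real subfield of a cyclotomic field, $K=L\cap\R$, and
$L=K(\sqrt\delta)$ with $\delta$ totally negative. A \emph{Hermitian space} is a
finite dimensional $L$-space $W$ with a totally positive definite Hermitian form
$h$, linear in the first argument. Its Gram determinant $\det W$ is taken modulo
$N:=N_{L/K}(L^\times)$, and $x^*$ is the adjoint of $x\in\End_L(W)$. Modules for
finite groups are always equipped with an invariant form.

For $a,b\in K^\times$ let $(a,b)$ be the class of the quaternion algebra
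$(a,b)_K$ in the Brauer group of $K$. This symbol is symmetric and
bimultiplicative, and $(a,b)=1$ if and only if $b=r^2-as^2$ for some $r,s\in K$
(see \cite{Scharlau}). In particular $(a,-a)=1$, and $(\delta,\det W)$
determines $\det W$.

\begin{remark}\label{easy}
\begin{itemize}
\item[(a)] A module induced from $W$ is an orthogonal sum of copies of $W$. If
the index is odd, it has determinant $\det W$.
\item[(b)] Let $V$ be absolutely irreducible of even dimension. Let
$E\supseteq L$ be a cyclotomic field with $[E:L]$ odd, such that $E\otimes_LV$
is induced from a one-dimensional module. Then $\det V=1$. Indeed
$\det V=a\bar a$ with $a\in E$, and applying $N_{E/L}$ gives
$(\det V)^{[E:L]}\in N$.
\item[(c)] The deleted permutation module $(1,\ldots,1)^\perp\subset L^n$ has
determinant $n$.
\end{itemize}
\end{remark}

\subsection{Anticommuting operators}

If an isometry anticommutes with a self-adjoint involution, then it interchanges
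the two eigenspaces, and so $\det W=1$. We need the same argument when the
eigenvalues $\pm1$ are replaced by $\pm\sqrt D$.

\begin{lemma}\label{key}
Let $W$ be a Hermitian space and let $x,y\in\End_L(W)$ satisfy
$$x^*=x,\qquad x^2=D\in K^\times,\qquad y^*y=\lambda\in K^\times,\qquad xy=-yx.$$
Then $\dim W=2m$ is even and $(-1)^m\det y=\lambda^mc/\bar c$ for some
$c\in L^\times$. For any such $c$,
$$(\delta,\det W)=(\delta,D)^m\,(\delta D,\lambda)^m\,(D,c\bar c).$$
\end{lemma}

\begin{proof}
Put $M=L[X]/(X^2-D)$. Extend complex conjugation to $M$ by $\bar X=X$, and let
$\iota$ be the $L$-automorphism $X\mapsto-X$. Let $X$ act on $W$ as $x$. Then
$y$ is $\iota$-semilinear. Moreover $W$ is free over $M$: either $M$ is a field,
or $M\cong L\times L$ and $y$ interchanges the eigenspaces of $x$. Let
$e_1,\ldots,e_m$ be an $M$-basis, so $\dim W=2m$. As $\det y$ has norm
$\lambda^{2m}$, Hilbert's Theorem 90 provides $c$.

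The form $h'(v,w)=h(v,w)+h(xv,w)X^{-1}$ is Hermitian over $M$ and satisfies
$h'(yv,yw)=\lambda\,\iota(h'(v,w))$. Write its Gram matrix as $C+C'X^{-1}$ with
$C,C'\in L^{m\times m}$, and let $a=\bar a$ be the determinant of this matrix.
In the $L$-basis $e_1,\ldots,e_m,xe_1,\ldots,xe_m$ we obtain the usual formula
for the determinant of a transfer,
\begin{equation}\label{transfer}
\det W=\det\begin{pmatrix}C&C'\\C'&DC\end{pmatrix}=D^mn,
\qquad\text{where } n=a\,\iota(a).
\end{equation}
Since $a\in K+KX$, we have $(D,n)=1$.

Let $b\in M^\times$ be the determinant of $ye_1,\ldots,ye_m$ with respect to
$e_1,\ldots,e_m$. The Gram determinant of these vectors under $h'$ and the
$L$-determinant of $y$ give
$$b\bar b\,a=\lambda^m\iota(a)\qquad\text{and}\qquad
b\,\iota(b)=(-1)^m\det y=\lambda^mc/\bar c.$$
Dividing one equation by the other shows that $z=ab\bar c$ satisfies
$\bar z=\iota(z)$, that is, $z\in K+K\sqrt\delta X$. As
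$z\,\iota(z)=n\lambda^mc\bar c$, we get $(\delta D,n\lambda^mc\bar c)=1$. Using
$(\delta,c\bar c)=1$ we conclude that
$$(\delta,n)=(\delta D,n)=(\delta D,\lambda^mc\bar c)
=(\delta D,\lambda)^m(D,c\bar c).$$
Now the formula follows from \eqref{transfer}.
\end{proof}

\subsection{Gauss and Jacobi sums}

For an odd prime power $r$ put $r^*=(-1)^{(r-1)/2}r$.

\begin{corollary}\label{gauss}
Let $r$ be odd and let $\rho$ be an action of $(\F_r,+)$ by isometries on a
Hermitian space $W$, without non-zero fixed vectors. Let $y$ be an isometry of
$W$ and $\nu\in\F_r^\times$ a non-square such that $y\rho(a)y^{-1}=\rho(\nu a)$
for all $a$. Then $\dim W=2m$ is even and
$$(\delta,\det W)=(\delta,r)^m(r^*,c\bar c),\qquad
\text{where } c\in L^\times,\ c/\bar c=(-1)^m\det y.$$
In particular $\det W=1$ if $r$ is a square.
\end{corollary}

\begin{proof}
Let $\eta$ be the quadratic character of $\F_r^\times$ and put
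$g=\sum_{a\ne0}\eta(a)\rho(a)$. Then $g^*=\eta(-1)g$ and $yg=-gy$. On each
eigenspace of $\F_r$ in $\mathbb C\otimes_LW$ the operator $g$ is a quadratic
Gauss sum, so $g^2=r^*$. Apply Lemma \ref{key} with $\lambda=1$, taking $x=g$,
$D=r$ if $r\equiv1\pmod4$, and $x=\sqrt\delta\,g$, $D=-\delta r$ otherwise. In
both cases $(\delta,D)=(\delta,r)$ and $(D,c\bar c)=(r^*,c\bar c)$.
\end{proof}

From now on $q$ is a power of a prime $p$. Let $R$ be one of the
$\F_q$-algebras $\F_q\times\F_q$ and $\F_{q^2}$. For a linear character $\theta$
of $R^\times$ let $\theta'$ be its image under the non-trivial automorphism of
$R$ over $\F_q$, and put
$$J(\theta)=\sum_{a\in R^\times,\ \Tr(a)=1}\theta(a).$$
These are the classical sums of Jacobi and Eisenstein (see \cite{BEW}). They
will exhibit $q$ as a norm.

\begin{lemma}\label{jacobi}
Every Galois automorphism that maps $\theta$ to $\theta$ or $\theta'$ fixes
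$J(\theta)$. Assume that $\theta$ is non-trivial on the scalars $\F_q^\times$
and, if $R=\F_q\times\F_q$, also on both factors. Then
$J(\theta)\overline{J(\theta)}=q$.
\end{lemma}

\begin{proof}
The first claim holds because $J(\theta')=J(\theta)$. Let $\phi\neq1$ be an
additive character of $\F_q$. The values of $\theta$ on the units of trace $0$
add up to $0$, so sorting by the trace gives
$$\sum_{a\in R^\times}\theta(a)\phi(\Tr a)
=J(\theta)\sum_{b\in\F_q^\times}\theta(b)\phi(b).$$
The left side is a Gauss sum over $\F_{q^2}$ or a product of two Gauss sums over
$\F_q$, and has absolute value $q$. The last sum has absolute value $\sqrt q$.
\end{proof}

\subsection{The unipotent fixed space in rank one}

We define $\SU_3(q)\le\SL_3(q^2)$ by the form $v_1^qw_3+v_2^qw_2+v_3^qw_1$. Its
diagonal matrices are $\T(\nu)=\diag(\nu,\nu^{q-1},\nu^{-q})$ for
$\nu\in\F_{q^2}^\times$.

Let $H$ be $\GL_2(q)$ or $\SU_3(q)$. Let $U_H$ be its upper unitriangular
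subgroup and $T_H$ its diagonal subgroup, identified with
$\F_q^\times\times\F_q^\times$, resp.\ $\F_{q^2}^\times$. Let $\w\in H$ be the
antidiagonal involution with entries $(1,1)$, resp.\ $(1,-1,1)$. By the Bruhat
decomposition, the $U_H$-fixed space of the module induced from a linear
character $\theta$ of $U_HT_H/U_H=T_H$ affords the character
$\theta+\theta^{\w}$ of $T_H$.

\begin{lemma}\label{plane}
Let $V$ be an $LH$-module affording $\Ind_{U_HT_H}^H\theta$. Assume that
$E=\Q(\theta)$ is a quadratic extension of $L$ whose non-trivial automorphism
$\sigma$ maps $\theta$ to $\theta^{\w}$. Write $E\cap\R=K(\sqrt D)$. Then
$$(\delta D,q)=1\qquad\text{and}\qquad\det V^{U_H}=D.$$
\end{lemma}

\begin{proof}
We have $E=K(\sqrt\delta,\sqrt D)$, and the product $\bar\sigma$ of $\sigma$ and
complex conjugation has fixed field $K(\sqrt{\delta D})$. For $H=\GL_2(q)$ we
have $\theta=(\alpha,\alpha^\sigma)$ with $\alpha^\sigma\ne\alpha$, and we put
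$\vartheta=(\alpha,\bar\alpha^\sigma)$. For $H=\SU_3(q)$ we have
$\theta\ne\theta^\sigma=\theta^{-q}$, so $\theta$ is non-trivial on
$\F_q^\times$, and we put $\vartheta=\theta$. In both cases $\vartheta$
satisfies the assumptions of Lemma \ref{jacobi}, and $\bar\sigma$ maps
$\vartheta$ to $\vartheta'$. So $J(\vartheta)$ is an element of
$K(\sqrt{\delta D})$ of norm $q$, and $(\delta D,q)=1$.

The character $\theta$ identifies the image of $LT_H$ in $\End_L(V^{U_H})$ with
$E$. The adjoint becomes complex conjugation, and conjugation by $\w$ on $LT_H$
becomes $\sigma$. Let $x=\sqrt D\in E$, and let $y$ be the action of $\pi\w\pi$
on $V^{U_H}$, where $\pi=\lambda\sum_{v\in U_H}v$ and $\lambda=|U_H|^{-1}$. Then
$x$ and $y$ are self-adjoint and anticommute. For $1\ne v\in U_H$ we have
$\w v\w\in U_HT_H\w U_H$, and hence
$$y^2-\lambda=\lambda\sum_{v\ne1}\pi\,\w v\w\,\pi\in Ey.$$
The left side commutes with $x$, whereas the elements of $Ey$ anticommute with
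$x$. So $y^2=\lambda$, and $\det y=-\lambda$ because $y$ has trace $0$. As
$\lambda$ is an odd power of $q$, Lemma \ref{key} with $m=c=1$ gives
$(\delta,\det V^{U_H})=(\delta,D)(\delta D,q)=(\delta,D)$.
\end{proof}

\subsection{The characters and their fields}\label{chars}

Let $G=\SL_3(q)$ and $\epsilon=1$, or $G=\SU_3(q)$ and $\epsilon=-1$. Let
$B=U\rtimes T$ be the upper triangular subgroup, with $U$ unitriangular and $T$
diagonal. The character tables are in \cite{SF}, and for $\SU_3(q)$ also in
\cite{Geck}. We state what we need for odd $q$ in the language of \cite{DL}.

There are three types of maximal tori $S$. For $\theta\in\Irr(S)$ let
$\chi_\theta=\pm R_S^G(\theta)$ be the Deligne--Lusztig character, with the sign
that makes its degree positive.
\begin{center}
\begin{tabular}{llll}
\toprule
$|S|$ & $(q-\epsilon)^2$ & $q^2-1$ & $q^2+\epsilon q+1$\\
\midrule
Weyl group $\mathcal W_S$ & $S_3$ & $C_2$ & $C_3$\\
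$\chi_\theta(1)$ & $(q+\epsilon)(q^2+\epsilon q+1)$ & $q^3-\epsilon$ &
$(q-\epsilon)(q^2-1)$\\
cuspidal & for $\epsilon=-1$ & no & yes\\
\bottomrule
\end{tabular}
\end{center}
Here cuspidal means that no unipotent radical of a proper parabolic subgroup
fixes a non-zero vector. For $S=T$ we have $\chi_\theta=\Ind_B^G\theta$.
\begin{itemize}
\item[(C1)] For odd $q$, every $\chi\in\Irr^o(G)$ is a constituent of degree
$\chi_\theta(1)/k$ of some $\chi_\theta$, in one of two ways. Either $k=1$ and
$\theta$ has trivial stabiliser in $\mathcal W_S$. Or $k=3$,
$|S|=q^2+\epsilon q+1$ and $\theta$ has order $3$. In the second case
$\Q(\chi)=\Q(\theta)$, and the three constituents are conjugate under diagonal
matrices in $\GL_3(q)$, resp.\ $\GU_3(q)$.
\item[(C2)] The map $\theta\mapsto\chi_\theta$ commutes with Galois
automorphisms, and its fibres are the $\mathcal W_S$-orbits. So for $k=1$ the
action on $\theta$ embeds $\Gal(\Q(\theta)/\Q(\chi))$ into $\mathcal W_S$.
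\item[(C3)] Every non-degenerate linear character of $U$ occurs exactly once in
the restriction of $\chi_\theta$ to $U$.
\end{itemize}

The next lemma is known, and the method of proof is that of \cite{Gow,Ohmori}.
For even $q$ the modules will be written down directly.

\begin{lemma}\label{schur}
For odd $q$ every $\chi\in\Irr^o(G)$ is afforded by a module over $\Q(\chi)$.
\end{lemma}

\begin{proof}
By (C1) and (C3), some linear character $\phi$ of $U$ of order $p$ occurs
exactly once in $\chi_{|U}$. The matrices $\diag(a,1,a^{-1})$ with
$a\in\F_p^\times$ form a subgroup $T_0\le T$ and act on $U/U'$ as the $a$-th
power maps. So $\Ind_U^{UT_0}\phi$ is the deleted permutation character of
$UT_0/\ker\phi\cong\F_p\rtimes\F_p^\times$. Hence $\Ind_U^G\phi$ is afforded by
a rational module, and it contains $\chi$ exactly once.
\end{proof}

\section{The special linear group}\label{secSL}

Let $G=\SL_3(q)$ and $H=\GL_2(q)$. The matrices
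$$\begin{pmatrix}1&v\\0&I_2\end{pmatrix}\ \ (v\in\F_q^2)\qquad\text{and}\qquad
\begin{pmatrix}\det(g)^{-1}&0\\0&g\end{pmatrix}\ \ (g\in H)$$
form the unipotent radical $A$ and a Levi complement of a parabolic subgroup
$P=A\rtimes H$. Its index $q^2+q+1$ is odd.

\subsection{The unitary discriminants of $\GL_2(q)$}

Let $q$ be odd. The irreducible characters of $H$ of even degree are the
characters $\psi_\theta$ with $\theta\in\Irr(R^\times)$ and $\theta\ne\theta'$
(see \cite{Steinberg}). For $R=\F_{q^2}$ they are cuspidal of degree $q-1$. For
$R=\F_q\times\F_q$ they are the characters $\Ind_{U_HT_H}^H\theta$ of degree
$q+1$. The character $\psi_\theta$ and the set $\{\theta,\theta'\}$ determine
each other, compatibly with the Galois action.

\begin{theorem}\label{GL2}
Let $q$ be odd and $\psi=\psi_\theta\in\Irr^o(\GL_2(q))$. Then $\psi$ is
afforded by a module over $L=\Q(\psi)$. If $\psi(1)=q+1$ and
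$[\Q(\theta):L]=2$, then $\det(\psi)=D$, where $\Q(\theta)\cap\R=K(\sqrt D)$.
In all other cases $\det(\psi)=1$.
\end{theorem}

\begin{proof}
Consider the affine group $U_H\rtimes\{\diag(a,1)\}\cong\F_q\rtimes\F_q^\times$.
Its only irreducible character that is non-trivial on $U_H$ is the deleted
permutation character of degree $q-1$. The $U_H$-fixed space of $\psi$ has
codimension $q-1$, so this character occurs exactly once in $\psi$. Hence $\psi$
is afforded by an $LH$-module $V$, and Remark \ref{easy}(c) gives
\begin{equation}\label{affine}
\det V=q\cdot\det V^{U_H}.
\end{equation}
If $\psi(1)=q+1$ and $\Q(\theta)=L$, then Remark \ref{easy}(b) applies.
Otherwise either $R=\F_{q^2}$, or the two components of $\theta$ are distinct
Galois conjugates and therefore non-trivial. Also $\theta$ is non-trivial on the
scalars, since otherwise $\theta'=\bar\theta$ and $\psi$ is real. By Lemma
\ref{jacobi} the sum $J(\theta)$ lies in $L$ and has norm $q$. So
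$\det V=\det V^{U_H}$. This is $1$ in the cuspidal case, and $D$ in the other
case by Lemma \ref{plane}.
\end{proof}

\subsection{The unitary discriminants of $\SL_3(q)$}

\begin{theorem}\label{SL3odd}
Let $q$ be odd, $\chi\in\Irr^o(\SL_3(q))$ and $L=\Q(\chi)$. If
$\chi=\Ind_B^G\theta$ with $[\Q(\theta):L]=2$, then
$$\disc(\chi)=(-1)^{\chi(1)/2}D,\qquad\text{where }\Q(\theta)\cap\R=K(\sqrt D).$$
In all other cases $\disc(\chi)=(-1)^{\chi(1)/2}$.
\end{theorem}

\begin{proof}
Choose $S$ and $\theta$ as in (C1).

Let $|S|=q^2+q+1$. Then $\chi$ is cuspidal, so $A$ has no non-zero fixed vector.
An element $g\in H$ acts on $A$ by $v\mapsto\det(g)^{-1}vg^{-1}$. Identify
$\F_q^2$ with $\F_{q^2}$ and let $g^{-1}$ be multiplication by a generator $\nu$
of $\F_{q^2}^\times$. Then $g$ acts on $A$ as the non-square $\nu^{q+2}$, and
Corollary \ref{gauss} with $r=q^2$ gives $\det(\chi)=1$.

For the other two tori we may assume $S\le H$. Then $\chi=\Ind_P^G\psi_\theta$
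by transitivity of Deligne--Lusztig induction. If $|S|=q^2-1$, then
$\Q(\psi_\theta)=L$ by (C2), so $\det(\chi)=\det(\psi_\theta)=1$ by Remark
\ref{easy}(a) and Theorem \ref{GL2}.

Finally let $S=T$. By (C2), $\Gal(\Q(\theta)/L)$ is an abelian subgroup of
$S_3$. If its order is odd, then $\det(\chi)=1$ by Remark \ref{easy}(b).
Otherwise it is generated by a transposition. After replacing $\theta$ by an
$S_3$-conjugate, this transposition lies in the Weyl group of $H$. Then
$\Q(\psi_\theta)=L$, and as before $\det(\chi)=\det(\psi_\theta)=D$.
\end{proof}

\begin{remark}\label{counter}
The factor $D$ is missing in \cite[Theorems 3.1 and 3.4]{HN}, and it need not be
a norm. Let $q\equiv1\pmod{12}$, let $\alpha\in\Irr(\F_q^\times)$ have order
$12$, and put $\theta=(\alpha,\alpha^5)$. The $S_3$-orbit of $\theta$
corresponds to the set of exponents $\{0,1,5\}\subset\mathbb Z/12\mathbb Z$ up
to translation. No non-zero translation preserves this set, so
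$\chi=\Ind_B^G\theta$ is irreducible. Multiplication by $5$ preserves the set,
and its negative is not a translate of it. Hence $L=\Q(i)$ and $D=3$. So
$\disc(\chi)=-3$, which differs from $-1$ because $3$ is not a sum of two
rational squares. For $q=13$ this character has degree $2562$.

This can be checked without Lemma \ref{key}. We have
$\psi_\theta=(\alpha^9\circ\det)\cdot\psi_{(\alpha^4,\alpha^8)}$. The first
factor takes values in $\Q(i)$ and does not change the invariant form. The
second is afforded by a rational module. On its $U_H$-fixed plane $T_H$ acts by
rotations of order $3$, so this plane has determinant $3$. By \eqref{affine} we
get $\det(\psi_\theta)=3q$, and $q$ is a sum of two squares.

The proof of \cite[Theorem 3.1]{HN} assumes that non-real characters of
$\GL_2(q)$ are faithful. In this example $-I_2$ lies in the kernel of
$\psi_\theta$.
\end{remark}

\begin{theorem}\label{SL3even}
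Let $q$ be even and $\chi\in\Irr^o(\SL_3(q))$. Then $\chi(1)=q(q^2+q+1)$ and
$\disc(\chi)=q+1$.
\end{theorem}

\begin{proof}
Let $\mathrm{St}$ be the deleted permutation character of $H$ on the $q+1$
points of the projective line. By \cite{Steinberg,SF}, the set $\Irr^o(G)$
consists of the $q-2$ distinct characters
$\Ind_P^G((\alpha\circ\det)\cdot\mathrm{St})$ with
$1\ne\alpha\in\Irr(\F_q^\times)$. So $q\ge4$, the degree is a multiple of $4$,
and $\Q(\chi)=\Q(\alpha)$. Now apply Remark \ref{easy}(c) and (a).
\end{proof}

\section{The special unitary group, notation}

For the rest of the paper let $G=\SU_3(q)$. The group $U$ consists of the
matrices
$$\n(a,b)=\begin{pmatrix}1&a&b\\0&1&-a^q\\0&0&1\end{pmatrix},\qquad
a,b\in\F_{q^2},\quad b+b^q+a^{q+1}=0,$$
and we have
\begin{align}
\n(a,b)\,\n(a',b')&=\n(a+a',\,b+b'-aa'^q),\label{mult}\\
\T(\nu)\,\n(a,b)\,\T(\nu)^{-1}&=\n(\nu^{2-q}a,\,\nu^{q+1}b).\label{conj}
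\end{align}
The centre $Z=\{\n(0,b)\}$ of $U$ is a one-dimensional $\F_q$-space, and the
coordinate $a$ identifies $U/Z$ with $\F_{q^2}$. Every $LG$-module $V$ is the
orthogonal sum of the three $B$-invariant subspaces
$$V_0=V^U,\qquad V_1=V^Z\cap V_0^\perp,\qquad V_2=(V^Z)^\perp.$$
By \eqref{conj} all elements $z\ne1$ of $Z$ are conjugate. So if $V$ affords
$\chi$, then
\begin{equation}\label{dimZ}
\dim V^Z=\frac{\chi(1)+(q-1)\chi(z)}{q}.
\end{equation}

\section{The unitary discriminants of $\SU_3(q)$ for even $q$}\label{secEven}

Let $q$ be even. By \cite{SF,Geck}, every $\chi\in\Irr^o(G)$ has degree
$q(q^2-q+1)$ and satisfies $\chi+\chi'=\Ind_B^G\theta$ for some
$\theta\in\Irr(T)$ with $\Q(\theta)=\Q(\chi)$. Here $\chi'$ is irreducible with
$\chi'(1)=q^2-q+1$ and $\chi'(z)=1-q$.

\begin{theorem}\label{SU3even}
Let $q$ be even and $\chi\in\Irr^o(\SU_3(q))$. Then $\disc(\chi)=q+1$ if
$q\ge4$, and $\disc(\chi)=-2$ if $q=2$.
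\end{theorem}

\begin{proof}
Over $L=\Q(\chi)$ the monomial module $\Ind_B^G\theta$ has an orthonormal basis
indexed by $G/B$. So $\det(\chi)=\det V$, where $V$ is the submodule affording
$\chi'$. The orthogonal projection onto $V$ commutes with $G$. Hence its
diagonal entries are all equal, namely to $\chi'(1)/(q^3+1)=1/(q+1)$. It
therefore maps the basis vector indexed by $B$ to a $U$-fixed vector of squared
length $1/(q+1)$. By \eqref{dimZ} this vector spans $V^Z$, so
$$\det(\chi)=(q+1)\det V_2.$$

The space $V_2$ is the orthogonal sum of the eigenspaces $W_\phi$ for the
non-trivial characters $\phi:Z=\F_q\to\{\pm1\}$, and these are $U$-invariant.
Let $q\ge4$. Then $\ker\phi\ne0$. Since the norm and the trace of
$\F_{q^2}/\F_q$ are surjective, there are $a\ne0$ and $a'$ with
$$\phi(a^{q+1})=1\qquad\text{and}\qquad\phi(aa'^q+a^qa')=-1.$$
By \eqref{mult}, elements $\n(a,b)$ and $\n(a',b')$ act on $W_\phi$ as
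anticommuting isometries, the first of which is an involution. Lemma \ref{key}
with $D=\lambda=1$ gives $\det W_\phi=1$. As $4$ divides $\chi(1)$, we get
$\disc(\chi)=q+1$.

For $q=2$ we take $\delta=-3$. Here $V_2$ is the faithful module of degree $2$
of $U=Q_8=\langle\mathbf i,\mathbf j\rangle$. Lemma \ref{key} with
$x=\sqrt{-3}\,\mathbf i$, $y=\mathbf j$ and $c=\sqrt{-3}$ gives
$(-3,\det V_2)=(3,3)=(3,-1)$. This equals $(-3,2)$, because $(3,-2)=(-1,2)=1$.
Since $3\in N$ and $\chi(1)=6$, we get $\disc(\chi)=-2$.
\end{proof}

\section{The unitary discriminants of $\SU_3(q)$ for odd $q$}

\subsection{A split quaternion algebra}

One symbol in the final computation is evaluated locally. The following
statement is equivalent to a special case of \cite[Lemma 6.4]{HN}. We write
$\zeta_n=\exp(2\pi i/n)$.

\begin{lemma}\label{local}
Let $q\equiv3\pmod4$ and $n=q^2-q+1$. If $L\subseteq\Q(\zeta_n)$, then
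$(-q,-\delta)=1$.
\end{lemma}

\begin{proof}
A quaternion algebra over $K$ splits if it splits at every place $v$. At the
real places $-\delta$ is positive. If $v$ divides the odd number $n$, then $-q$
is a square in $K_v$, because $-q\equiv q^4\pmod n$.

Let $v$ divide $p$. The number $\sqrt{-\delta}$ lies in $\Q(\zeta_{4n})\cap\R$.
In this field $p$ is unramified and its Frobenius has odd order, since
$q^3\equiv-1\pmod{4n}$ and $q^3$ is an odd power of $p$. So $-\delta$ is a
square in $K_v$.

Any other $v$ is unramified in $L$, so $\delta$ has even valuation at $v$. It is
also unramified in $K(\sqrt{-q})$, as $-q\equiv1\pmod4$. Hence $-\delta$ is a
norm from $K_v(\sqrt{-q})$.
\end{proof}

\subsection{The table of discriminants}

Fix a generator $\T$ of $T$. As in \cite{HN}, let
$\chi^{(u)}_{q^3+1}=\Ind_B^G\theta$, where $\theta(\T)=\zeta:=\zeta_{q^2-1}^u$,
and put $f(u)=-\gamma^2$ with
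$$\gamma=\begin{cases}
\zeta^{q+1}-\zeta^{-(q+1)}&\text{if }(q-1)\nmid2u,\\
\zeta+\zeta^q&\text{if }(q-1)\mid2u.
\end{cases}$$

\begin{theorem}\label{SU3odd}
For odd $q$, the characters $\chi\in\Irr^o(\SU_3(q))$ have the following unitary
discriminants.
\begin{center}
\begin{tabular}{lll}
\toprule
$\chi$ & $q\equiv1\pmod4$ & $q\equiv3\pmod4$\\
\midrule
of degree $(q-1)(q^2-q+1)$ & $q$ & $-q$\\
$\chi^{(u)}_{q^3+1}$ & $-q^{u+1}f(u)$ & $q^{u+1}f(u)$\\
of degree $(q+1)(q^2-1)/k$, \ $k\in\{1,3\}$ & $q$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By (C1) the table covers $\Irr^o(G)$. Removing the sign $(-1)^{\chi(1)/2}$, we
have to show that $\det(\chi)$ is $q$, $q^{u+1}f(u)$ and $q^{(q+1)/2}$ in the
three rows.

Let $V$ afford $\chi$ over $L=\Q(\chi)$ (Lemma \ref{schur}). The values $\chi(z)$
below are taken from \cite{SF}. The characters in the first and last row are
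cuspidal, and the remaining dimensions follow from \eqref{dimZ}.
\begin{center}
\begin{tabular}{lllll}
\toprule
$\chi(1)$ & $\chi(z)$ & $\dim V_0$ & $\dim V_1$ & $2m=\dim V_2$\\
\midrule
$(q-1)(q^2-q+1)$ & $2q-1$ & $0$ & $q^2-1$ & $q(q-1)(q-2)$\\
$q^3+1$ & $1$ & $2$ & $q^2-1$ & $q^2(q-1)$\\
$(q+1)(q^2-1)/k$ & $-(q+1)/k$ & $0$ & $(q^2-1)/k$ & $q(q^2-1)/k$\\
\bottomrule
\end{tabular}
\end{center}
Let $\s=\T(\nu)$ generate the Sylow $2$-subgroup of $T$. Then $\nu^{2-q}$ is a
non-square in $\F_{q^2}$ and $\nu^{q+1}$ is a non-square in $\F_q$. By
\eqref{conj}, Corollary \ref{gauss} applies with $y=\s$ both to the action of
$U/Z$ on $V_1$ and to the action of $Z$ on $V_2$.

\smallskip\noindent\emph{The space $V_1$.}
Here $r=q^2$, so $\det V_1=1$. As $2-q$ is odd, $\langle\s\rangle$ acts freely
on the non-trivial characters of $U/Z$. So $\s$ permutes a basis of
$\mathbb C\otimes_LV_1$ in cycles of the even length $|\langle\s\rangle|$. By
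the table the number of cycles is odd. Hence $\det(\s|V_1)=-1$.

\smallskip\noindent\emph{The space $V_2$.}
Write $\det(\s|V_0)=\bar e/e$ with $e\in L^\times$. Since $G$ is perfect, we
have $\det(\s|V)=1$ and thus $\det(\s|V_2)=-e/\bar e$. Corollary \ref{gauss}
with $r=q$ and $c=e(\sqrt\delta)^{m+1}$ gives
\begin{equation}\label{V2}
(\delta,\det V_2)=\kappa\cdot(q^*,e\bar e),\qquad
\text{where }\kappa=(\delta,q)^m(q^*,-\delta)^{m+1}.
\end{equation}
If $m$ is odd, then $\kappa=(\delta,q)$. If $m$ is even and $q\equiv1\pmod4$,
then again $\kappa=(q,-\delta)=(\delta,q)$, because $q$ is a sum of two squares.
For $q\equiv3\pmod4$ the number $m$ is even exactly in the last row. There
$L\subseteq\Q(\zeta_{q^2-q+1})$ by (C1) and (C2), so $\kappa=1$ by Lemma
\ref{local}. In the first and last row $V_0=0$ and we can take $e=1$, so these
two rows are proved.

\smallskip\noindent\emph{The middle row.}
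Let $\chi=\chi^{(u)}_{q^3+1}$ and $E=\Q(\zeta)$. By (C1) and (C2), the
automorphism $\sigma:\zeta\mapsto\zeta^{-q}$ of $E$ has order $2$ and fixed
field $L$. Write $E\cap\R=K(\sqrt D)$. Lemma \ref{plane} gives $\det V_0=D$ and
$(q,D)=(\delta,q)$.

Put $\xi=\theta(\s)^{(q-1)/2}$, so that
$\det(\s|V_0)=\theta(\s)^{1-q}=\bar\xi/\xi$. We have
$\xi^{q+1}=\theta(\T(-1))=(-1)^u$, and therefore
$\sigma(\xi)=\xi^{-q}=(-1)^u\xi$. So we can take
$$e=\xi(\sqrt D)^u\in L,\qquad e\bar e=D^u.$$
If $u$ is odd and $q\equiv3\pmod4$, then $i$ is a power of $\zeta$ and is fixed
by $\sigma$. Then $L=K(i)$ and $(-1,e\bar e)=1$. Thus in all cases
$(q^*,e\bar e)=(q,D)^u=(\delta,q)^u$. Now \eqref{V2} yields
$\det V_2=q^{u+1}$, and
$$\det(\chi)=q^{u+1}D.$$

It remains to compare $D$ with $f(u)$. The number $\gamma$ is non-zero, purely
imaginary and fixed by $\bar\sigma:\zeta\mapsto\zeta^q$. This is clear if
$(q-1)\nmid2u$. Otherwise $\zeta^{q+1}=-1$, as $\sigma\ne1$, so
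$\zeta\ne\pm1$ and $\gamma=\zeta-\zeta^{-1}$. Hence
$\gamma\in K^\times\sqrt{\delta D}$ and $f(u)\in-\delta D(K^\times)^2$. Since
$-\delta\in N$, we get $f(u)\in DN$.
\end{proof}

For odd $u$ the equation $e\bar e=D^u$ shows that $f(u)$ is a norm. The middle
row then simplifies to $\disc(\chi^{(u)}_{q^3+1})=(-1)^{(q+1)/2}$.

\begin{thebibliography}{99}

\bibitem{BEW} B.~C. Berndt, R.~J. Evans and K.~S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{SL2} O.~Braun and G.~Nebe,
The orthogonal character table of $\SL_2(q)$,
\emph{J. Algebra} 486 (2017), 64--79.

\bibitem{DL} P.~Deligne and G.~Lusztig,
Representations of reductive groups over finite fields,
\emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{Geck} M.~Geck,
Irreducible Brauer characters of the 3-dimensional special unitary groups in
non-defining characteristic, \emph{Comm. Algebra} 18 (1990), 563--584.

\bibitem{Gow} R.~Gow,
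Schur indices of some groups of Lie type,
\emph{J. Algebra} 42 (1976), 102--120.

\bibitem{Orth} L.~Hoyer and G.~Nebe,
Orthogonal determinants of $\SL_3(q)$ and $\SU_3(q)$, arXiv:2308.09577.

\bibitem{HN} L.~Hoyer and G.~Nebe,
Unitary discriminants of $\SL_3(q)$ and $\SU_3(q)$,
arXiv preprint, November 2025.

\bibitem{Unitary} G.~Nebe,
Unitary discriminants of characters (as cited in \cite{HN}).

\bibitem{Ohmori} Z.~Ohmori,
On the Schur indices of certain irreducible characters of reductive groups over
finite fields, \emph{Osaka J. Math.} 25 (1988), 149--159.

\bibitem{Scharlau} W.~Scharlau,
\emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem{SF} W.~A. Simpson and J.~S. Frame,
The character tables for $\SL(3,q)$, $\SU(3,q^2)$, $\mathrm{PSL}(3,q)$,
$\mathrm{PSU}(3,q^2)$, \emph{Canad. J. Math.} 25 (1973), 486--494.

\bibitem{Steinberg} R.~Steinberg,
The representations of $\GL(3,q)$, $\GL(4,q)$, $\mathrm{PGL}(3,q)$, and
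$\mathrm{PGL}(4,q)$, \emph{Canad. J. Math.} 3 (1951), 225--235.

\end{thebibliography}
\end{document}
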